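\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{mathpazo,amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\wn}[1]{\|#1\|_{\mathrm{w}}}

\title{Linearized Self-Similar Universality for the Benjamin-Ono Equation: A Short Proof by Compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Gassot, G\'erard, and Miller that solutions of the Benjamin-Ono equation with nondegenerate rational data decay like $t^{-1/2}/\ln(t)$, with a universal profile, in the region $x=O(t^{1/2})$. We apply a bound on Fresnel integrals and the Arzel\`a-Ascoli theorem directly to G\'erard's explicit formula. No determinantal representation of the solution and no asymptotic expansion of contour integrals is needed. Rationality serves only to check that the Lax equation has no nonzero bounded solution at zero energy, so the result extends to all sufficiently smooth and decaying data with that property.
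\end{abstract}

\section{Introduction}
For the Korteweg-de Vries equation, the transition at large times between the radiation and the solitons involves a self-similar solution built from a Painlev\'e-II transcendent \cite{AS77,DVZ94}. The situation is different for the Benjamin-Ono equation
\begin{equation}
\partial_tu+\partial_x(u^2)=\partial_x|D|u,\qquad u(0,x)=u_0(x),
\label{eq:BO}
\end{equation}
where $|D|$ is the Fourier multiplier with symbol $|k|$. Solutions again resolve into solitons and radiation \cite{GGMres}, and scaling suggests an amplitude $t^{-1/2}$ in the intermediate region $x=O(t^{1/2})$. However, Gassot, G\'erard, and Miller \cite{GGM} found that for a dense class of rational data the amplitude is smaller by a factor $\ln(t)$, and that the profile is a Fresnel integral independent of $u_0$. The purpose of this paper is to give a simpler proof of their theorem.

\subsection{Results}
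We first recall the setting of \cite{GGM}. Let
\begin{equation}
u_0(x)=\sum_{n=1}^N\left[\frac{c_n}{x-p_n}+\frac{c_n^*}{x-p_n^*}\right],\qquad \mathrm{Re}(c_1+\cdots+c_N)=0,
\label{eq:rational}
\end{equation}
where the $p_n$ are distinct points of the open upper half-plane $\C_+$. Then $u_0(z)=O(z^{-2})$ at infinity, where it has a primitive $L(z)$ with $L(\infty)=0$.

For $j=1,\dots,N$, the contour $C_j$ consists of the negative real axis $C^-$, oriented from $\infty$ to $0$, followed by a simple arc $C_j^+$ that leaves $0$ and runs in $\C_+\setminus\{p_1,\dots,p_N\}$. There are two cases.
\begin{itemize}
\item If $-\ii c_j$ is a positive integer, $j$ is called \emph{exceptional}. Then $C_j^+$ ends at $p_j$, and $E_j:=0$.
\item Otherwise $C_j^+$ ends at $\infty$, the poles to the left of $C_j$ are exactly $p_1,\dots,p_j$, and $E_j:=\ee^{2\pi(c_1+\cdots+c_j)}$.
\end{itemize}
In both cases $\ee^{-\ii L}$, continued along $C_j$ from the initial value $1$, tends to $E_j$ at the terminal point. Put $d_j:=1-E_j$ and
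\begin{equation}
J_{jn}:=\int_{C^-}\frac{\ee^{-\ii L(z)}-1}{z-p_n}\,\dd z+\int_{C_j^+}\frac{\ee^{-\ii L(z)}-E_j}{z-p_n}\,\dd z+2\pi\ii E_j\mathbf{1}_{n\le j}.
\label{eq:J}
\end{equation}
Our contours are those of \cite[Figure 3]{GGM} up to a deformation that crosses no pole. This does not affect \eqref{eq:J}, whose integrands are $O(z^{-2})$. Finally, let
\begin{equation}
\Delta:=\sum_{n=1}^N\det(\mathbf{J}\overset{n}{\longleftarrow}\mathbf{d})
=\det\begin{bmatrix}\mathbf{J}&-\mathbf{d}\\ 1\ \cdots\ 1&0\end{bmatrix},
\label{eq:Delta}
\end{equation}
where the arrow substitutes $\mathbf{d}=(d_1,\dots,d_N)^\top$ for column $n$. The sum is the definition in \cite{GGM}, and the second equality is expansion along the last row.

The limiting profile is $U(\xi):=2\mathrm{Re}(F(\xi))$, where
\begin{equation}
F(\xi):=\frac{\ee^{-\ii\pi/4}}{\sqrt{\pi}}\int_{L_+}\ee^{-\ii(w-\xi)^2}\frac{\dd w}{w}
\label{eq:F}
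\end{equation}
and $L_+$ runs above the origin from $\infty\ee^{3\pi\ii/4}$ to $\infty\ee^{-\ii\pi/4}$.

\begin{theorem}[Gassot, G\'erard, and Miller {\cite[Theorem 1.3]{GGM}}]
\label{thm:main}
If $u_0$ is given by \eqref{eq:rational} and $\Delta\neq0$, then the solution of \eqref{eq:BO} satisfies
\begin{equation}
\lim_{t\to+\infty}t^{1/2}\ln(t)\,u(t,2t^{1/2}\xi)=U(\xi),\quad\text{locally uniformly in $\xi\in\R$.}
\label{eq:limit}
\end{equation}
\end{theorem}

We split this theorem into two independent statements. Write $\widehat{q}(k):=\int_\R q(y)\ee^{-\ii ky}\,\dd y$, and let $\Pi$ be the orthogonal projector of $L^2(\R)$ onto the Hardy space $L^2_+(\R)$ of functions with Fourier support in $[0,\infty)$. We use the weighted norm $\wn{q}:=\|(1+|y|)q\|_{L^2}$, which controls $\|q\|_{L^1}$. Call $u_0$ \emph{nonresonant} if $\psi=0$ is the only solution in $L^\infty(\R)\cap H^1_{\mathrm{loc}}(\R)$ of the zero-energy Lax equation
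\begin{equation}
-\ii\psi'=\Pi(u_0\psi).
\label{eq:zero}
\end{equation}

\begin{theorem}
\label{thm:general}
Let $u_0\in H^2(\R)$ be real-valued and nonresonant, with $\wn{u_0}<\infty$. Then \eqref{eq:limit} holds.
\end{theorem}

\begin{proposition}
\label{prop:Delta}
If $u_0$ is given by \eqref{eq:rational} and $\Delta\neq0$, then $u_0$ is nonresonant.
\end{proposition}

The data \eqref{eq:rational} lie in $H^2(\R)$ and have finite weighted norm, so these two statements imply Theorem~\ref{thm:main}.

\subsection{Fresnel integrals and properties of $F(\xi)$}
The only oscillatory estimate that we need is
\begin{equation}
\left|\int_\alpha^\beta\ee^{\pm\ii\rho^2+2\ii\zeta\rho}\,\dd\rho\right|\le C,\qquad 0\le\alpha\le\beta\le\infty,\quad\zeta\in\C_+,
\label{eq:Fresnel}
\end{equation}
with an absolute constant $C$. With $\mathrm{Re}(\zeta)$ in place of $\zeta$, it follows by completing the square, because $\ee^{\pm\ii\rho^2}$ has a bounded primitive on $\R$. The remaining factor $\ee^{-2\rho\,\mathrm{Im}(\zeta)}$ is monotone with values in $(0,1]$, and is absorbed by one integration by parts.

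In \eqref{eq:F}, take $L_+=\ee^{\ii\pi/4}+\ee^{-\ii\pi/4}\R$ and insert $1/w=-2\ii\int_0^{\infty\ee^{\ii\pi/4}}\ee^{2\ii\rho w}\,\dd\rho$. Since $|\ee^{2\ii\rho w}|=\ee^{-2|\rho|}$, we may integrate first in $w$, and this Gaussian integral equals $\sqrt{\pi}\ee^{-\ii\pi/4}\ee^{\ii\rho^2+2\ii\xi\rho}$. For $\xi\in\C_+$ the ray can then be rotated onto the positive axis, giving
\begin{equation}
F(\xi)=-2\int_0^\infty\ee^{\ii\rho^2+2\ii\xi\rho}\,\dd\rho,\qquad\xi\in\C_+.
\label{eq:F-Fourier}
\end{equation}
(An equivalent formula appears in \cite{GGM}.) By \eqref{eq:Fresnel}, the entire function $F$ is bounded on $\C_+$.

\subsection{Further remarks}
The only earlier proof of Theorem~\ref{thm:main} known to us is that of \cite{GGM}; the result is also discussed in the survey \cite{GGMsurvey}. That proof starts from a representation of $\Pi u$ as a ratio of two determinants of size $N+1$, which was derived in \cite{BGGM} from G\'erard's formula \cite{Gerard}. It expands three families of contour integrals. One of them must be expanded through its constant term, because its leading terms form a matrix of rank one. Both determinants are then evaluated, and a common factor $\Delta$ cancels.

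None of these steps is needed here. G\'erard's formula expresses $\Pi u(t,x)$ as the free evolution of $\Pi(u_0m)$, for an auxiliary function $m$ depending on $(t,x)$. The profile $F$ is the kernel of this free evolution, and the amplitude is governed by the mass $\int u_0m$. The logarithm is just $\int_1^{\sqrt t}\dd z/z$, which enters through the relation
\[
m(0)=1+\frac{\ln(t)}{4\pi}\int_\R u_0m\,\dd y+O(\wn{u_0m}).
\]
Nonresonance forces $m(0)$ and the error term to tend to zero, and this determines the mass. The argument gives no rate of convergence, and Theorem~\ref{thm:main} asserts none.

It is asked in \cite{GGM} whether rationality can be dropped. Theorem~\ref{thm:general} does so under the assumption of nonresonance. We do not address whether this assumption is equivalent to genericity of the reflection coefficient, the condition proposed there.

Several ingredients are borrowed. The Toeplitz term in G\'erard's formula is already treated as a source term in \cite[Section 5]{GGMres}. The logarithmic singularity of the Lax equation at zero energy, and the resulting dichotomy of potentials, were studied in \cite{KM98,PS98,Wu17}. Normalizing a sequence to produce a solution of the homogeneous equation is a classical device from the limiting absorption principle \cite{Eidus}, and a logarithmic gain of decay in the absence of a resonance is familiar for planar Schr\"odinger operators \cite{Murata}. The reduction of the Lax equation with rational potential to a linear system, used for Proposition~\ref{prop:Delta}, is the method of \cite{KAS82,MW16}.

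\subsection{Outline of the paper}
Section~\ref{sec:general} proves Theorem~\ref{thm:general}. Section~\ref{sec:Delta}, in which time does not appear, proves Proposition~\ref{prop:Delta}. Beyond standard analysis, we quote only Theorem~\ref{thm:Gerard} below.

\section{Proof of Theorem~\ref{thm:general}}
\label{sec:general}
Fix $R>0$ and let $B:=\{\xi\in\C_+:|\xi|<R\}$. Throughout this section $t\ge2$, $\xi\in B$, and $x=2\sqrt{t}\,\xi$. The constants implied by $O(\cdot)$ and $\lesssim$ depend only on $R$.

\subsection{Solution formula}
For real $u_0\in H^2(\R)$, equation \eqref{eq:BO} has a unique solution $u\in C(\R,H^2(\R))$ \cite{Saut}. Since $\widehat{u}(t,\cdot)\in L^1(\R)$, the function $\Pi u(t,\cdot)$ is holomorphic in $\C_+$ and continuous up to $\R$, where $u=2\mathrm{Re}(\Pi u)$. We state G\'erard's formula on the Fourier side.

\begin{theorem}[{\cite[Theorem 4 and the end of Section 3]{Gerard}}]
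\label{thm:Gerard}
Let $u_0\in H^2(\R)$ be real-valued, $t\in\R$, and $x\in\C_+$. There is a unique $f\in L^2_+(\R)$ with $\ee^{\ii tk^2}\widehat{f}\in H^1(0,\infty)$ such that
\begin{equation}
\ii\widehat{f}\,'(k)-(2tk+x)\widehat{f}(k)=\widehat{u_0}(k)-2t\,\widehat{u_0f}(k),\qquad k>0.
\label{eq:resolvent}
\end{equation}
Moreover, $\Pi u(t,x)=\widehat{f}(0^+)/(2\pi\ii)$.
\end{theorem}

Suppressing the dependence on $(t,\xi)$, we set
\[
\mu:=\Pi u(t,x),\qquad m:=1-2tf,\qquad q:=u_0m\in L^1(\R)\cap L^2(\R).
\]
The right-hand side of \eqref{eq:resolvent} is then $\widehat{q}(k)$. We integrate this equation in two ways.

First, multiply \eqref{eq:resolvent} by $\ee^{\ii(tk^2+xk)}$ and integrate over $k>0$. This gives $2\pi\mu=\int_0^\infty\ee^{\ii(tk^2+xk)}\widehat{q}(k)\,\dd k$. By Fubini's theorem and \eqref{eq:F-Fourier} with $\rho=\sqrt{t}\,k$,
\begin{equation}
\sqrt{t}\,\mu=-\frac{1}{4\pi}\int_\R F\Big(\xi-\frac{y}{2\sqrt{t}}\Big)q(y)\,\dd y.
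\label{eq:mu}
\end{equation}

Second, invert the Fourier transform. Because $\widehat{f}$ jumps by $2\pi\ii\mu$ at $k=0$, the function $\ii\widehat{f}\,'\mathbf{1}_{k>0}$ is the transform of $yf+\mu$. Hence $(y-x)f+\mu+2\ii tf'=\Pi q$, so $m\in H^1_{\mathrm{loc}}(\R)$ and
\begin{equation}
-\ii m'-\frac{y-x}{2t}(m-1)=\Pi q-\mu.
\label{eq:ODE}
\end{equation}
With $g(y):=\ee^{-\ii(y-x)^2/(4t)}$, this reads $(g(m-1))'=\ii g(\Pi q-\mu)$. As $y\to+\infty$, $g$ decays exponentially, so $g(m-1)$ has a limit. The limit is zero because $m-1\in L^2(\R)$. Therefore
\begin{equation}
m(y)=1-\ii\int_y^\infty K(y,z)\big(\Pi q(z)-\mu\big)\,\dd z,\qquad K(y,z):=\frac{g(z)}{g(y)}.
\label{eq:m}
\end{equation}
We have $K(y,y+2\sqrt{t}\rho)=\ee^{-\ii\rho^2+2\ii\zeta\rho}$ with $\zeta=\xi-y/(2\sqrt{t})\in\C_+$. Using \eqref{eq:Fresnel}, we obtain for all $z\ge y$ and all intervals $I\subset[y,\infty)$,
\begin{equation}
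|K(y,z)|=\ee^{-(z-y)\mathrm{Im}(\xi)/\sqrt{t}}\le1,\qquad\left|\int_IK(y,z)\,\dd z\right|\lesssim\sqrt{t}.
\label{eq:K}
\end{equation}
The Cauchy-Schwarz inequality in \eqref{eq:m} now shows that $m\in L^\infty(\R)$ for each fixed $(t,\xi)$. In particular $\wn{q}<\infty$.

\subsection{Extracting the logarithm}
The logarithm comes from the slowly decaying tail of $\Pi q$.

\begin{lemma}
\label{lem:tail}
For any function $q$ with $\wn{q}<\infty$, and $S:=\int_\R q\,\dd y$, we have
\[
\Pi q(z)=\frac{\ii S}{2\pi z}\mathbf{1}_{|z|>1}+r(z)\quad\text{on $\R$},\qquad\|r\|_{L^1}\lesssim\wn{q}.
\]
\end{lemma}
\begin{proof}
The Cauchy formula $\Pi q(z)=\frac{1}{2\pi\ii}\int_\R\frac{q(y)}{y-z}\,\dd y$ gives $z\Pi q(z)=\frac{\ii S}{2\pi}+\Pi(yq)(z)$ in $\C_+$, and hence almost everywhere on $\R$. Thus $r=\Pi q$ for $|z|\le1$ and $r=z^{-1}\Pi(yq)$ for $|z|>1$. Apply the Cauchy-Schwarz inequality on each set.
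\end{proof}

We return to $q=u_0m$, and define $a:=-\dfrac{\ln(t)}{4\pi}S$.

\begin{lemma}
\label{lem:estimates}
The following estimates hold:
\begin{align}
\sqrt{t}\ln(t)\,\mu&=aF(\xi)+O(\wn{q}),\label{eq:est1}\\
\|m\|_{L^\infty}&\le1+2|a|+O(\wn{q}),\label{eq:est2}\\
m(0)&=1-a+O(\wn{q}).\label{eq:est3}
\end{align}
\end{lemma}
\begin{proof}
Since $F$ is entire and bounded on $\C_+$, we have $|F(\xi-\eta)-F(\xi)|\lesssim\min\{1,|\eta|\}\le|\eta|^{1/4}$ for $\eta\in\R$. Replacing the kernel in \eqref{eq:mu} by $F(\xi)$ therefore produces an error $O(t^{-1/8}\int|y|^{1/4}|q|\,\dd y)=O(t^{-1/8}\wn{q})$. This proves \eqref{eq:est1}. From \eqref{eq:mu} we also get
\begin{equation}
\sqrt{t}\,|\mu|+|S|\lesssim\|q\|_{L^1}\lesssim\wn{q}.
\label{eq:crude}
\end{equation}

Next, insert Lemma~\ref{lem:tail} into \eqref{eq:m}. By \eqref{eq:K} and \eqref{eq:crude}, the terms $r$ and $\mu$ contribute $O(\wn{q})$. So does the part of the tail with $|z|\ge\sqrt{t}$. Indeed, it is integrated over at most two intervals, on each of which $1/z$ is monotone and bounded in modulus by $t^{-1/2}$, so that integration by parts and \eqref{eq:K} give $\int K(y,z)\,\dd z/z=O(1)$ there. What remains is
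\begin{equation}
m(y)=1+\frac{S}{2\pi}\int_{\{z>y,\ 1<|z|<\sqrt{t}\}}K(y,z)\,\frac{\dd z}{z}+O(\wn{q}),
\end{equation}
uniformly in $y\in\R$. The integral has modulus at most $\ln(t)$, which gives \eqref{eq:est2}. For $y=0$ it equals $\frac12\ln(t)+O(1)$, because $K(0,z)=1+O(z/\sqrt{t})$ for $0<z<\sqrt{t}$. This gives \eqref{eq:est3}.
\end{proof}

\subsection{Compactness and completion of the proof}
Let $A:=|m(0)|+\wn{u_0m}$. By \eqref{eq:est3} we have $|a-1|\lesssim A$. Then \eqref{eq:est1} and \eqref{eq:est2} become
\begin{equation}
\big|\sqrt{t}\ln(t)\,\Pi u(t,2\sqrt{t}\,\xi)-F(\xi)\big|\lesssim A,\qquad\|m\|_{L^\infty}\lesssim1+A.
\label{eq:A}
\end{equation}
We claim that $A\to0$ as $t\to+\infty$, uniformly for $\xi\in B$.

If not, there are $t_\ell\to+\infty$ and $\xi_\ell\in B$ for which $A_\ell\ge\delta>0$. By \eqref{eq:A}, the functions $\psi_\ell:=m_\ell/A_\ell$ are bounded in $L^\infty(\R)$. By \eqref{eq:ODE}, they satisfy
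\[
-\ii\psi_\ell'-\Pi(u_0\psi_\ell)=\frac{y-x_\ell}{2t_\ell}\Big(\psi_\ell-\frac{1}{A_\ell}\Big)-\frac{\mu_\ell}{A_\ell}.
\]
The right-hand side is $O(t_\ell^{-1/2})$ on each compact set, by \eqref{eq:crude} and $|x_\ell|\le2R\sqrt{t_\ell}$. Also, $\Pi(u_0\psi_\ell)$ is bounded in $L^2(\R)$. Hence $\psi_\ell'$ is bounded in $L^2_{\mathrm{loc}}(\R)$, and by the Arzel\`a-Ascoli theorem a subsequence of $\psi_\ell$ converges locally uniformly to a bounded function $\psi$. Since $\wn{u_0}<\infty$, dominated convergence gives $\wn{u_0(\psi_\ell-\psi)}\to0$ along this subsequence. Passing to the limit,
\[
-\ii\psi'=\Pi(u_0\psi),\qquad|\psi(0)|+\wn{u_0\psi}=1.
\]
This contradicts nonresonance and proves the claim.

By \eqref{eq:A}, $\sqrt{t}\ln(t)\,\Pi u(t,2\sqrt{t}\,\xi)\to F(\xi)$ uniformly on $B$, and hence by continuity uniformly on $[-R,R]$. Taking twice the real part proves Theorem~\ref{thm:general}.\qed

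\section{Proof of Proposition~\ref{prop:Delta}}
\label{sec:Delta}
\subsection{Bounded solutions at zero energy}
Let $\wn{u_0}<\infty$, let $\psi$ be a bounded solution of \eqref{eq:zero}, and now write $q:=u_0\psi$. Integrating \eqref{eq:zero} with Lemma~\ref{lem:tail} gives $\psi(y)=-\frac{S}{2\pi}\ln(y)+O(1)$ as $y\to+\infty$. Hence
\begin{equation}
S=\int_\R u_0\psi\,\dd y=0.
\label{eq:mean}
\end{equation}
Thus $\widehat{q}\in H^1(\R)$ vanishes at $k=0$, so $\widehat{q}(k)=O(|k|^{1/2})$ and $\widehat{q}(k)/k$ is integrable. By \eqref{eq:zero}, there is a constant $\sigma$ such that
\begin{equation}
\psi(z)=\sigma+\frac{1}{2\pi}\int_0^\infty\ee^{\ii kz}\,\frac{\widehat{q}(k)}{k}\,\dd k.
\label{eq:psi}
\end{equation}
This formula extends $\psi$ holomorphically to $\C_+$ and continuously to $\overline{\C_+}$, with $-\ii\psi'=\Pi q$ in $\C_+$. By the Riemann-Lebesgue lemma, $\psi(z)\to\sigma$ as $z\to\infty$ in $\overline{\C_+}$.

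\subsection{Rational initial data}
Now let $u_0$ be given by \eqref{eq:rational}, and set
\[
v_n:=c_n\psi(p_n),\qquad V(z):=\sum_{n=1}^N\frac{v_n}{z-p_n}.
\]
Evaluating \eqref{eq:mean} and the Cauchy integral for $\Pi q$ by residues in $\C_+$, we find
\begin{equation}
v_1+\cdots+v_N=0,\qquad\Pi(u_0\psi)=u_0\psi-V.
\label{eq:residues}
\end{equation}
In particular $V(z)=O(z^{-2})$, so $\kappa:=\int_{C^-}V\,\dd z$ converges. Equation \eqref{eq:zero} becomes
\begin{equation}
(\psi\ee^{-\ii L})'=-\ii V\ee^{-\ii L}.
\label{eq:exact}
\end{equation}
Along $C_j$, the function $\psi\ee^{-\ii L}$ goes from $\sigma$ to $\sigma E_j$. Hence $\int_{C_j}V\ee^{-\ii L}\,\dd z=-\ii\sigma d_j$, and \eqref{eq:J} yields
\[
(\mathbf{J}\mathbf{v})_j=-\ii\sigma d_j-\kappa+E_j\Big(2\pi\ii\sum_{n\le j}v_n-\int_{C_j^+}V\,\dd z\Big),
\]
where the last term is absent if $j$ is exceptional. If $j$ is not exceptional, the bracket equals $\kappa$ by the residue theorem on $C_j$. In either case,
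\[
\mathbf{J}\mathbf{v}=\tau\mathbf{d},\qquad\tau:=-\ii\sigma-\kappa.
\]
Together with \eqref{eq:residues}, this says that $(\mathbf{v},\tau)$ lies in the kernel of the bordered matrix in \eqref{eq:Delta}. If $\Delta\neq0$, then $\mathbf{v}=\mathbf{0}$ and $\tau=0$. Consequently $V=0$, $\kappa=0$, and $\sigma=0$. By \eqref{eq:exact}, $\psi\ee^{-\ii L}$ is constant along $\R$, and its limit at $-\infty$ is $\sigma=0$. So $\psi=0$. This proves Proposition~\ref{prop:Delta}, and with it Theorem~\ref{thm:main}.\qed

\begin{remark}
Nonresonance can sometimes be checked without contours. By \eqref{eq:mean} and \eqref{eq:psi}, every bounded solution of \eqref{eq:zero} satisfies
\[
\int_\R u_0|\psi|^2\,\dd y=\frac{1}{2\pi}\int_0^\infty\frac{|\widehat{q}(k)|^2}{k}\,\dd k\ge0.
\]
If $u_0\le0$, this forces $u_0\psi=0$. Then $\psi$ is constant, and it vanishes unless $u_0\equiv0$. Hence \eqref{eq:limit} holds for every nonzero $u_0\le0$ in $H^2(\R)$ with $\wn{u_0}<\infty$. This includes the example $-2/(1+x^2)$ of \cite[Section 2]{GGM}, as well as non-rational data such as $-\ee^{-x^2}$.
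\end{remark}

\end{document}
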